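\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\nr}{\mathrm{nr}}

\begin{document}

\title[Algebraic approximation without interpolation or ellipticity]{Algebraic approximation implies \\ neither interpolation nor ellipticity, \\ even for contractible affine manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14R10. Secondary 14F43, 14R20, 32E30, 32Q56}


\keywords{Oka theory, affine variety, regular map, approximation, interpolation, algebraic spray, affine modification, unramified cohomology}

\begin{abstract}
L\'arusson and Truong introduced algebraic versions of six properties from Oka theory. They proved that three are equivalent, defining the algebraic Oka property, and that the other three fail for manifolds that are compact or contain a rational curve. We determine all implications among the six properties for contractible manifolds, where topology presents no obstruction. We construct a contractible rational affine manifold that has all of them except interpolation. From it we obtain contractible affine manifolds that have the full algebraic approximation property but are not algebraically Oka. They exist in every dimension from 9 on, and their algebraic sprays span at most 8 directions.
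\end{abstract}

\maketitle

\section{Introduction and Results}

\noindent
A central lesson of Oka theory is that several kinds of flexibility of a complex manifold coincide. Runge approximation for maps from Stein spaces, extension of such maps from subvarieties, and the existence of dominating sprays over them are equivalent conditions on the target. This is the outcome of work of Gromov \cite{Gromov}, Forstneri\v c \cite{F17}, and Kusakabe \cite{Kusakabe}. According to a recent preprint \cite{ADGWX}, even dominability at every point is equivalent to these conditions.

L\'arusson and Truong \cite{LT} asked how much of the theory holds for regular maps. They considered the following properties of an algebraic manifold\footnote{Varieties are over $\C$ and subvarieties are closed. Manifolds are smooth, connected, and nonempty. Contractibility and homology refer to the Hausdorff topology.} $Y$, in which $X$ ranges over all affine varieties.
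\begin{itemize}
\item \textit{The algebraic approximation property} (aAP): If a continuous map $X\to Y$ is holomorphic near a holomorphically convex compact set $K$, then on $K$ it is a uniform limit of regular maps $X\to Y$.
\item \textit{The algebraic interpolation property} (aIP): Whenever a regular map into $Y$ from a subvariety of $X$ extends continuously to $X$, it extends regularly.
\item \textit{The algebraic basic Oka property} (aBOP): Each homotopy class of continuous maps $X\to Y$ contains a regular map.
\item \textit{The algebraic Oka property} (aOka): This is the common name for algebraic subellipticity (aSEll), the algebraic form $\textrm{aEll}_1$ of Gromov's condition $\textrm{Ell}_1$, and the algebraic homotopy Runge property (aHRP), which are equivalent by \cite[Theorem 1]{LT}. Kaliman and Zaidenberg have added algebraic ellipticity to the list \cite{KZ24}.
\end{itemize}
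We use aOka in the following form. A \textit{local spray} on $Y$ is a regular map $\gamma:U\times\C\to Y$, where $U\subset Y$ is nonempty and Zariski open, such that $\gamma(y,0)=y$. Its \textit{velocity} at $y\in U$ is $\partial_s\gamma(y,s)\vert_{s=0}$. Then $Y$ is aOka if and only if every tangent space of $Y$ is spanned by velocities of local sprays \cite[proof of Theorem 1]{LT}.

By \cite[Theorem 2]{LT}, aAP, aIP, and aBOP all fail if $Y$ has positive dimension and is compact or contains a rational curve. Du has recently shown that $\C^n\setminus\{0\}$, $n\geq 2$, fails aBOP \cite{Du}. These results exploit the cohomology of $Y$ and say nothing about contractible manifolds. For contractible affine $Y$, it is noted in \cite{LT} that being a regular retract of an affine space is equivalent to aIP and sufficient for aAP. This leaves open the possibility that aAP, aIP, and aOka are equivalent, like their analytic counterparts, once topology is out of the way. We show that no two of them are.

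\begin{theorem}\label{t:chain}
For contractible algebraic manifolds,
\[ \mathrm{aIP}\ \Longrightarrow\ \mathrm{aOka}\ \Longrightarrow\ \mathrm{aAP}\ \Longrightarrow\ \mathrm{aBOP}. \]
For every $n\geq 9$, each of the three converses fails for some contractible rational affine manifold of dimension $n$.
\end{theorem}

The implications and the failure of the last converse are easy consequences of known results. The substance lies in the next two theorems. The first extends the failure of aIP to a manifold with trivial topology that has the other five properties.

\begin{theorem}\label{t:W}
There is a contractible rational affine manifold $W$ of dimension $8$ that satisfies aOka, aAP, and aBOP, but not aIP. In fact, if $U\subset W$ is nonempty and Zariski open, then no regular map $U\times\C\to W$ is the inclusion on $U\times\{0\}$ and constant on $U\times\{1\}$. In particular, $W$ is not a regular retract of an affine space.
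\end{theorem}

The second shows that aOka can be destroyed in as many directions as we like without affecting aAP or the homotopy type.

\begin{theorem}\label{t:Y}
For every affine manifold $B$, there is an affine manifold $Y$, birational to $B\times\C^8$, and a regular submersion $Y\to B$ with a regular section, such that the following hold.

{\rm (a)} The map $Y\to B$ is a homotopy equivalence, and each fibre is isomorphic to $W$ or to $\C^8$.

{\rm (b)} $Y$ satisfies aAP if and only if $B$ does.

{\rm (c)} $Y$ does not satisfy aIP.

{\rm (d)} For every local spray $\gamma$ on $Y$, each curve $\gamma(y,\cdot)$ lies in a fibre. Hence $Y$ is not aOka, unless $B$ is a point.
\end{theorem}

\begin{remark}\label{r:method}
Our obstruction is a nonzero unramified cohomology class of degree 4 on $W$. Such classes come from Bloch--Ogus theory \cite{BO}, and their use in higher degrees goes back to Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. To place one on a contractible manifold, we construct a regular homotopy equivalence between two affine fourfolds with reduced homology $\Z/2$ in degree 3, where the target carries an unramified class that dies on the source. This is modelled on the Bott element of motivic cohomology with finite coefficients, which becomes invertible in topology, but no motivic theory enters the proofs.

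We use affine modifications, whose topology was worked out by Kaliman and Zaidenberg \cite{KZ99}; Lemma \ref{l:topology} is a variant of their results. The use of deformation spaces as algebraic suspensions is developed in \cite{ADO}. The closest precedent for Lemma \ref{l:sprays} is the construction of sprays on blow-ups in \cite{KKT}.
\end{remark}

\begin{remark}\label{r:further}
(a) Contractible affine manifolds that are not $\mathbb A^1$-connected were known before, Ramanujam's surface \cite{Ramanujam} being one \cite{CR}. That surface is not dominated by any affine space, so it fails aAP, aOka, and aIP at once. We know of no example in the literature, contractible or not, that satisfies aAP and fails either aIP or aOka.

(b) The examples have moduli. To each finite set $A\subset\C$ with at least two points, the proof of Theorem \ref{t:Y} associates a contractible affine manifold $Y_A$ of dimension 9 that satisfies aAP but not aOka. We show at the end of the paper that if $Y_A\times\C^m$ and $Y_{A'}\times\C^m$ are isomorphic for some $m\geq 0$, then an affine automorphism of $\C$ takes $A$ to $A'$.

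(c) Some restriction on $n$ in Theorem \ref{t:chain} is necessary. A contractible manifold of dimension $n\leq 2$ with aAP is dominated by $\C^n$, so it has negative logarithmic Kodaira dimension. It is then isomorphic to $\C^n$, by theorems of Fujita, Miyanishi, and Sugie when $n=2$ (see \cite{Zaidenberg}). We do not know the least dimensions in which the first two converses fail.
\end{remark}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:chain}]
Let $Y$ be contractible. Then aBOP is trivial. Suppose that $Y$ satisfies aIP, and embed an affine open set $U\subset Y$ as a subvariety of $\C^N$. The inclusion $U\to Y$ extends continuously to $\C^N$, so it has a regular extension $\rho$. For $a\in U$ and $v\in T_aU$, the local spray $(y,s)\mapsto\rho(y+sv)$ has velocity $v$ at $a$. Hence $Y$ is aOka.

Suppose that $Y$ is aOka. Then $Y$ is Oka, so a map as in the definition of aAP can be approximated on $K$ by holomorphic maps $X\to Y$. These are nullhomotopic. By a theorem of Forstneri\v c, a holomorphic map from an affine variety to an aOka manifold is a locally uniform limit of regular maps if it is homotopic to a regular map (\cite[Theorem 3.1]{F06}, \cite[Remark 1]{LT}). Hence $Y$ satisfies aAP.

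For the converses we use Theorems \ref{t:W} and \ref{t:Y}, proved below. The manifold $W\times\C^{n-8}$ is aOka and fails aIP, since aIP passes to regular retracts. Theorem \ref{t:Y} with $B=\C^{n-8}$ gives a manifold with aAP that is not aOka. Finally, Ramanujam's surface $R$ is contractible, rational, and affine, and has logarithmic Kodaira dimension 2 (see \cite{Zaidenberg}). If $R\times\C^{n-2}$ satisfied aAP, so would $R$. Approximating a coordinate chart would then give a dominant regular map $\C^2\to R$, which is impossible.
\end{proof}

We now prepare for the construction of $W$. Let $P$ be an affine manifold, $t$ a regular function on $P$ that vanishes simply along a submanifold $D$ and nowhere else, and $C\subset D$ a submanifold with ideal $I\subset\OO(P)$. Here $\OO$ denotes regular functions. The \textit{modification of $P$ along $t$ with centre $C$} is the affine manifold with coordinate ring $\OO(P)[I/t]$. If $(t,\alpha,\beta)$ are local coordinates on $P$ with $C=\{t=\alpha=0\}$, then $(t,\alpha/t,\beta)$ are coordinates on the modification. Its projection to $P$ is an isomorphism over $P\setminus D$. The preimage $E$ of $D$ is an affine bundle over $C$, and $t$ vanishes simply along $E$.

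\begin{lemma}\label{l:topology}
Let $P$, $t$, $D$ be as above, with $P$ contractible. Let $\sigma:Y\to P$ be a regular map of manifolds such that $t\circ\sigma$ vanishes simply along a submanifold $E=\sigma^{-1}(D)$ and $Y\setminus E\to P\setminus D$ is a homotopy equivalence. Then $Y$ is simply connected and
\[ \tilde H_j(Y)\cong H_{j-1}(D,E), \]
where the right-hand side is the reduced homology of the mapping cone of $E\to D$. The isomorphism is natural for maps of such data that preserve the function $t$.
\end{lemma}

\begin{proof}
Both $\pi_1(Y)$ and $\pi_1(P)$ are obtained from $\pi_1(Y\setminus E)=\pi_1(P\setminus D)$ by killing a meridian, so $\pi_1(Y)=0$. The group $\tilde H_j(Y)=H_{j+1}(P,Y)$ is the homology in degree $j+1$ of the cone of the map of singular chain complexes $C_*(Y,Y\setminus E)\to C_*(P,P\setminus D)$. The Thom isomorphism identifies it with $H_{j-1}(D,E)$. After excision to compatibly chosen tubular neighbourhoods, the Thom isomorphisms are cap products with the pullback by $t$ of one cocycle generating $H^2(\C,\C^*)$. They are therefore natural on the level of chains.
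\end{proof}

We need two explicit manifolds. On $\C^3$, with coordinates $p=(a,b,z)$, let
\[ F=2a(1+az)+b^2, \qquad M=\{F=0\}. \]
The surface $M$ is smooth. The divisor of $a$ on $M$ is twice the line $\{a=b=0\}$, and the complement of this line is $\C^*\times\C$, with coordinates $(a,b)$. Hence $\operatorname{Pic}M$ is killed by 2. Also, by the Gysin sequence, the only nonzero reduced homology group of $M$ is $H_1(M)=\Z/2$.

On $\C^4$, with coordinates $(x,y,f,k)$, let
\[ d=1-xy,\qquad \tau=dk+xf^2=-\det\begin{pmatrix}x&1&0\\1&y&f\\0&f&k\end{pmatrix},\qquad Q=\{\tau=1\}. \]
The derivatives $\partial\tau/\partial k=d$ and $\partial\tau/\partial f=2xf$ have no common zero on $Q$, so $Q$ is smooth and $(x,y):Q\to\C^2$ is a submersion. Off the hyperbola $\{d=0\}\cong\C^*$, it is a trivial bundle with fibre $\C$. The preimage of the hyperbola is $\C^*\times\C$, with coordinates $(f,k)$, and there $x=f^{-2}$. By Lemma \ref{l:topology}, $Q$ is simply connected and its only nonzero reduced homology group is $H_2(Q)=\Z/2$. The submanifold $Z=Q\cap\{x=0\}$ is isomorphic to $\C^2$.

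\begin{lemma}\label{l:phi}
There is a regular map $\phi:\C^3\to Q$ with $x\circ\phi=F$ and $y(\phi(0))=0$, such that:

{\rm (a)} $\phi_*:H_*(\C^3,M)\to H_*(Q,Z)$ is an isomorphism.

{\rm (b)} The quaternion algebra $(x\circ\phi,d\circ\phi)$ over $\C(a,b,z)$ is split.
\end{lemma}

\begin{proof}
Put $c=1+2az$, so that $c^2+2zb^2=1+2zF$. On $M$, the matrix
\[ J=\begin{pmatrix}c&2zb\\ b&-c\end{pmatrix} \]
has eigenvalues $\pm1$. Its eigenbundles $L_\pm$ are dual to each other, so they are isomorphic, since $2\operatorname{Pic}M=0$. Identify them. Then $iJ$ is the constant matrix $\operatorname{diag}(i,-i)$ acting on $L_+\oplus L_-$, which is a product of elementary matrices.

Thus $iJ$ is a product of automorphisms $1+N$ of $\OO_M^2$, where $N$ kills a line subbundle $L$ and takes values in $L$. Such an $N$ is a sum of maps $N_j(\eta)=r_j\det(\xi_j,\eta)\xi_j$, with $r_j\in\OO(M)$ and $\xi_j$ a section of $L$, because these maps generate the line bundle $\operatorname{Hom}(\OO_M^2/L,L)$. Moreover, $1+N=\prod(1+N_j)$. Extending $r_j$ and $\xi_j$ arbitrarily to $\C^3$ extends $1+N_j$ to a polynomial matrix of determinant 1. So $iJ$ extends to an element of $\mathrm{SL}_2(\C[a,b,z])$. From the second column of the extension we get polynomials $\mu_1,\mu_2$ \textit{with no common zero in} $\C^3$, such that
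\[ \mu_0F+\mu_1b+\mu_2c=1 \]
for some polynomial $\mu_0$.

Consider the bilinear form $\langle\xi,\eta\rangle=\xi_1\eta_3+\xi_2\eta_2+\xi_3\eta_1$, of determinant $-1$. The vectors
\[ v=(a,b,1+az),\qquad v_1=(0,1,0),\qquad v_2=(1,0,z) \]
form a basis of $\C[a,b,z]^3$, with $\langle v,v\rangle=F$, $\langle v,v_1\rangle=b$, and $\langle v,v_2\rangle=c$. Let $w=\mu_0v+\mu_1v_1+\mu_2v_2$, so that $\langle v,w\rangle=1$. Since $\mu_1,\mu_2$ generate the unit ideal, there is a polynomial vector $w'$ with $\det(v,w,w')=1$. Subtracting a multiple of $w$ from $w'$, we arrange that $\langle v,w'\rangle=0$. The Gram matrix of $(v,w,w')$ has the shape displayed in the definition of $Q$ and has determinant $-1$. It defines a map $\phi:\C^3\to Q$ with $x\circ\phi=F$. At the origin, $x=0$ and hence $k=1$, so after adding a suitable constant multiple of $w'$ to $w$, we also have $y(\phi(0))=0$.

Over $\C(a,b,z)$, the Gram matrix diagonalises to $(x,-d/x,1/d)$, where we omit $\phi$ from the notation. Up to squares this is $(-x,xd,-d)$, the pure norm form of the quaternion algebra $(x,d)$. Our bilinear form is isotropic, so (b) follows.

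Both sides in (a) are $\Z/2$ in degree 2 and vanish in other degrees, so it suffices to show that $\phi_*\neq0$. Let $\tilde Q$ be the set of all frames $(v,w,w')\in\mathrm{SL}_3(\C)$ with $\langle v,w\rangle=1$ and $\langle v,w'\rangle=0$. The Gram matrix makes $\tilde Q$ a principal $\mathrm{SO}_3(\C)$-bundle over $Q$, and $\phi$ lifts to $\tilde Q$ by construction. The first vector of the frame maps the preimage $\tilde Z$ of $Z$ to the punctured null cone, which is $(\C^2\setminus\{0\})/{\pm1}$. Along the loop $(e^{i\vartheta},0,-e^{-i\vartheta})$ in $M$ we have $v=(e^{i\vartheta},0,0)$, which is an essential loop in the punctured cone. So a disc in $\C^3$ bounded by our loop gives a nonzero element of
\[ \pi_2(\tilde Q,\tilde Z)\cong\pi_2(Q,Z)\cong H_2(Q,Z). \]
The last isomorphism is that of Hurewicz, valid because $Q$ is simply connected and $Z$ is contractible.
\end{proof}

Now we construct $W$. Modify $\C^4$ along $t=1-\tau$ with centre $Z$. Writing $x=tu$, we obtain the hypersurface
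\[ Q'=\{(t,u,y,f,k)\in\C^5:\pi=0\},\qquad \pi=1-t-\tau(tu,y,f,k). \]
Also modify $\C^3\times\C$, with coordinates $(p,t)$, along $t$ with centre $M\times\{0\}$. We obtain
\[ S=\{(p,t,u')\in\C^5:tu'=F(p)\}. \]
Write $\phi=(F,\phi_y,\phi_f,\phi_k)$ and define $\psi:\C^3\times\C\to\C^4$ by
\begin{equation}\label{e:psi}
\psi(p,t)=\big(sF(sp),\ s^{-1}\phi_y(sp),\ \phi_f(sp),\ s\phi_k(sp)\big),\qquad s=1-t.
\end{equation}
This map is regular since $\phi_y(0)=0$. It satisfies $(1-\tau)\circ\psi=t$ and $\psi(\cdot,0)=\phi$. We have $sF(sp)=F(p)+t\,r(p,t)$ for a polynomial $r$, so $\psi$ lifts to a regular map $\Psi:S\to Q'$ with $u=u'+r(p,t)$. By Lemmas \ref{l:topology} and \ref{l:phi}(a), $\Psi$ is an isomorphism on homology.

The map $(\Psi,p):S\to Q'\times\C^3$ is a closed embedding, because $p$, $t$, and $u'$ are polynomials in its components. We identify $S$ with its image and define
\[ W=\text{the modification of $\C^8=\C^5\times\C^3$ along $\pi$ with centre $S$.} \]
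This is a rational affine manifold of dimension 8. Since $S\hookrightarrow Q'\times\C^3$ is an isomorphism on homology, Lemma \ref{l:topology} shows that $W$ is simply connected and acyclic. So $W$ is contractible.

To prove that $W$ is aOka, we use a criterion that places no condition on the centre. Given a polynomial $\pi$ on $\C^n$, we call a polynomial vector field \textit{vertical} if it is locally nilpotent and annihilates $\pi$.

\begin{lemma}\label{l:sprays}
Let $\pi$ be a polynomial on $\C^n$ with connected zero set $H$. Suppose that at every point of $\C^n$:

{\rm (i)} some partial derivative $\partial\pi/\partial z_j$ that is independent of $z_j$ is nonzero,

{\rm (ii)} the kernel of the differential of $\pi$ is spanned by vertical fields.

\noindent
Then the modification $\sigma:Y\to\C^n$ along $\pi$ with centre any submanifold $S\subset H$ is aOka.
\end{lemma}

\begin{proof}
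Fix $o\in Y$. We first construct a local spray whose velocity at $o$ does not annihilate $\pi$. Let $O$ be the algebraic local ring of $Y$ at $o$. View $\sigma$ as a point $q\in O^n$ and put $t=\pi(q)\in O\setminus\{0\}$. Modulo $t$, the point $q$ lies in $S$. (If $t$ is a unit, statements modulo $t$ are void.) By (i), varying a single coordinate gives $\ell\in O[T]^n$ with
\[ \pi(\ell(T))=T,\qquad \ell(t)=q. \]
Then $q_0=\ell(0)$ is an $O$-point of $H$ and is congruent to $q$ modulo $t$. We will move $q_0$ into $S$ by vertical flows defined over a finite extension of $O$.

By (ii), there are vertical fields $\delta_1,\dots,\delta_m$ that span the tangent space of $H$ at $q_0(o)$ and at some point of $S$. For $v\in\C^m$, let $G(v)=\exp(v_1\delta_1)\circ\cdots\circ\exp(v_m\delta_m)$. The manifold
\[ V=\{(\zeta,v)\in H\times\C^m:G(v)\zeta\in S\}\cong S\times\C^m \]
dominates $H$. Let $\bar V$ be its closure in $H\times\P_m$ and put $r=\dim V-\dim H$. Over a dense Zariski-open set $H^\circ\subset H$, the map $V\to H$ is a surjective submersion and the fibres of $\bar V\setminus V$ have dimension less than $r$ or are empty. The map $\C^m\to H$, $v\mapsto G(v)^{-1}q_0(o)$, is dominant, so we can choose $v^0$ with $\zeta^0=G(v^0)^{-1}q_0(o)\in H^\circ$.

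By Bertini's theorem, a general linear subspace $\Lambda\subset\P_m$ of codimension $r$ through $v^0$ misses the fibre of $\bar V\setminus V$ over $\zeta^0$ and meets the fibre of $V$ transversely in a nonempty finite set $\Gamma$. Consider the projective $O$-scheme
\[ \{v\in\Lambda:(G(v^0)^{-1}q_0,v)\in\bar V\}. \]
Its closed fibre is $\Gamma$. Since $O$ is local, the scheme is finite over $O$ and misses the hyperplane at infinity. By transversality it is \'etale over $O$. Let $A$ be its coordinate ring, a free $O$-module, and let $v\in A^m$ be the tautological point. Then
\begin{equation}\label{e:inS}
G(v)G(v^0)^{-1}q_0\in S(A).
\end{equation}
Since $q_0$ lies in $S$ modulo $t$, there is an $O$-algebra homomorphism $\epsilon:A\to O/(t)$ with $\epsilon(v)=v^0$.

Take a linear form $\kappa$ on $\C^m$ that is injective on $\Gamma$, and let $\chi$ be the characteristic polynomial of $\kappa(v-v^0)\in A$. By Nakayama's lemma, $s=\kappa(v-v^0)+\lambda t$ generates $A$ for every $\lambda\in\C$, so $A=O[s]/(\chi(s-\lambda t))$. Note that $\epsilon(s)=0$. We claim that for general $\lambda$, both $\chi(-\lambda t)/t$ and $\chi'(-\lambda t)$ are units in $O$. This is clear if $t$ is a unit. Otherwise, applying $\epsilon$ shows that $\chi(0)\in(t)$. Then $\chi'(0)$ is a unit, because $\chi$ has simple roots at $o$. The claim follows, since $\chi(-\lambda t)/t\equiv\chi(0)/t-\lambda\chi'(0)$ modulo $t$. Multiplying $\chi(s-\lambda t)$ by a unit, we get a polynomial $T(s)$ with
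\[ A=O[s]/(T),\qquad T(0)=t,\qquad T'(0)\in O^\times. \]

Represent $v$ by $v(s)\in O[s]^m$. Applying $\epsilon$ gives $v(0)\equiv v^0$ modulo $t$, so after subtracting a multiple of $T$ we have $v(0)=v^0$. Put
\[ \gamma(s)=G(v(s))\,G(v^0)^{-1}\ell(T(s))\in O[s]^n. \]
Then $\gamma(0)=q$ and $\pi(\gamma)=T$. By \eqref{e:inS}, $\gamma$ lies in $S$ modulo $T$. Hence $\gamma$ lifts to an $O[s]$-point of $Y$, which is a local spray defined near $o$. Its velocity $\xi$ at $o$ satisfies $\xi(\pi)=T'(0)(o)\neq0$.

It remains to find the other directions. If $\delta$ is vertical, then $\pi\delta$ lifts to a locally nilpotent field on $Y$, since $\pi\delta(h/\pi)=\delta h$. Its flow is a spray. If $\pi(o)\neq0$, these fields and $\xi$ span $T_oY$ by (ii).

Suppose that $\pi(o)=0$. In the coordinates $(\pi,\alpha/\pi,\beta)$ described above, the value of $\pi\delta$ at $o$ is $(0,\delta\alpha,0)$. So these values span the kernel of $\sigma_*:T_oY\to\C^n$. The image of $\sigma_*$ is $T_{\sigma(o)}S\oplus\C\sigma_*\xi$. Given $\eta\in T_{\sigma(o)}S$, choose a vertical field $\delta$ with value $\eta$ at $\sigma(o)$. The automorphism $\exp(\pi\delta)$ of $Y$ fixes $o$. Conjugating our spray by it, we get a local spray whose velocity $\xi'$ at $o$ satisfies $\sigma_*\xi'=\sigma_*\xi+\xi(\pi)\eta$. Thus the velocities span $T_oY$.
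\end{proof}

We recall what we need about unramified cohomology. For a field $K\supset\C$, write $H^j(K)$ for Galois cohomology with coefficients in $\Z/2$, and $(a_1,\dots,a_j)\in H^j(K)$ for the cup product of the square classes of $a_1,\dots,a_j\in K^\times$. For an algebraic manifold $Y$, let $H^j_\nr(Y)$ be the group of classes in $H^j(\C(Y))$ with zero residue along every prime divisor of $Y$. No condition is imposed at infinity. We use three standard facts.
\begin{itemize}
\item $H^j_\nr(Y)$ is the group of global sections of the Zariski sheaf associated to \'etale cohomology (\cite{BO}, \cite[Theorem 4.1.1]{CT}). Hence it is contravariant for all regular maps of manifolds, and for $j\geq1$ constant maps induce zero.
\item The projection $Y\times\C\to Y$ induces an isomorphism on $H^j_\nr$ \cite[Proposition 8.6]{Rost}.
\item If $a_1+\dots+a_j=1$, then $(a_1,\dots,a_j)=0$ \cite[Lemma 1.3]{Milnor}.
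\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:W}]
First we show that $W$ is aOka. As aOka passes to regular retracts, it suffices to treat $W\times\C$, the modification of $\C^9$ along $\pi$ with centre $S\times\C$. Call the new coordinate $e$. After the invertible substitution $f\mapsto f-ey$, $k\mapsto k-2ef+e^2y$, the polynomial $-\pi$ becomes
\[ \Pi=t-1+(1-tuy)k+tuf^2-2ef+ye^2. \]
With $x=tu$ and $d=1-xy$, its partial derivatives are
\begin{align*}
\Pi_t&=1+u(f^2-yk), & \Pi_u&=t(f^2-yk), & \Pi_y&=e^2-xk,\\
\Pi_k&=d, & \Pi_e&=2(ye-f), & \Pi_f&=2(xf-e).
\end{align*}
We check the hypotheses of Lemma \ref{l:sprays}. The polynomial $\Pi$ has degree 1 in each of $t,u,k$. If $\Pi_k=\Pi_u=0$, then $t\neq0$ and so $\Pi_t=1$. This gives (i).

The three coordinate fields in the variables $p$ are vertical. So are the five fields
\[ \delta_{\alpha\beta}=\Pi_\alpha\partial_\beta-\Pi_\beta\partial_\alpha,\qquad (\alpha,\beta)=(k,e),\ (k,f),\ (t,e),\ (u,e),\ (y,f), \]
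because in each case $\Pi_\alpha$ is independent of $\alpha$ and $\beta$. These eight fields are linearly independent where $\Pi_k\Pi_e\Pi_f\neq0$, so (ii) holds there. The set where (ii) holds is invariant under vertical flows. Where $d\neq0$, the flows of $\delta_{ke}$ and $\delta_{kf}$ move $(e,f)$ arbitrarily and fix $t,u,y$. So (ii) holds wherever $d\neq0$.

Now take a point with $tuy=1$. If $(\Pi_y,\Pi_f)\neq(0,0)$, then $y$ is not constant along the flow of $\delta_{yf}$, while $t$ and $u$ are. If $\Pi_y=\Pi_f=0$, then $f^2=yk$, so $\Pi_t=1$. In that case $t$ is not constant along the flow of $\delta_{te}$, while $u$ and $y$ are. Either way the point flows into $\{d\neq0\}$. So (ii) holds everywhere and $W$ is aOka. By the implications in Theorem \ref{t:chain}, $W$ satisfies aAP and aBOP.

Next consider the class
\[ \theta=(x,d,t,\pi)\in H^4(\C(W)),\qquad \C(W)=\C(t,u,y,f,k,a,b,z). \]
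Since $u=x/t$, $y=(1-d)/x$, and $k=(1-t-\pi-xf^2)/d$, the eight functions $x,d,t,\pi,f,a,b,z$ generate $\C(W)$ and are algebraically independent. Taking successive residues at $x,d,t,\pi$, we see that $\theta\neq0$. Since $\tau+t+\pi=1$, we have $(\tau,t,\pi)=0$, so also
\[ \theta=(\tau x,d,t,\pi). \]

We claim that $\theta\in H^4_\nr(W)$. Residues can occur only along the divisors coming from $\{t=0\}$, $\{u=0\}$, and $\{d=0\}$ in $\C^8$, and along the divisor $E$ lying over $S$. Along the first two, $d=1$. Along the third, $\tau x=(xf)^2$ is a nonzero square. In these three cases, one entry of the symbol is a square in the completed field by Hensel's lemma, so the residue is zero.

Along $E$, the function $\pi$ vanishes simply. By \eqref{e:psi}, on $S$ we have
\[ \tau x=s^2F(sp),\qquad d=(d\circ\phi)(sp),\qquad t=1-s, \]
and none of these functions is identically zero. So the residue along $E$ is the pullback of $(\tau x,d,t)\in H^3(\C(S))$. The class $(\tau x,d)$ on $S$ is the pullback of $(x\circ\phi,d\circ\phi)$ by the dominant map $sp:S\to\C^3$. It vanishes by Lemma \ref{l:phi}(b), and the claim is proved.

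If $\gamma:U\times\C\to W$ is regular, then $\gamma^*\theta$ comes from $U$, so $\gamma(\cdot,0)^*\theta=\gamma(\cdot,1)^*\theta$. The inclusion pulls $\theta$ back to a nonzero class, and a constant map pulls it back to zero. This proves the second assertion of the theorem. In particular, the map $W\times\{0,1\}\to W$ given by the identity and a constant has no regular extension to $W\times\C$. It has a continuous extension because $W$ is contractible. So $W$ fails aIP and is not a regular retract of an affine space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Y}]
Embed $W$ in $\C^N$ so that $0\in W$. Let $\mathscr D\subset\C^N\times\C$ be the closure of
\[ \{(\xi,\lambda):\lambda\neq0,\ \lambda\xi\in W\}. \]
It is the modification of $W\times\C$ along $\lambda$ with centre $(0,0)$. So $\lambda:\mathscr D\to\C$ is a submersion with fibre $T_0W\cong\C^8$ over $0$ and fibres isomorphic to $W$ elsewhere.

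Choose nonconstant generators $h_1,\dots,h_n$ of the algebra $\OO(B)$. After adding general constants, we may assume that each has a simple zero along some divisor. Put $g=\prod h_j(h_j-1)$ and
\[ Y=\{(\xi,b)\in\C^N\times B:(\xi,g(b))\in\mathscr D\}. \]
The projection $Y\to B$ is a submersion with the fibres stated in (a) and with the section $\xi=0$. So $Y$ is an affine manifold. The regular map
\[ \omega:Y\to W,\qquad \omega(\xi,b)=g(b)\xi, \]
identifies the part of $Y$ over $\{g\neq0\}$ with $W\times\{g\neq0\}$ and sends the rest to $0$. In particular, $Y$ is birational to $B\times\C^8$.

(a) For a holomorphic map $\rho:\C^N\to W$ with $\rho(0)=0$, define
\[ \tilde\rho:\C^N\times B\to Y,\qquad \tilde\rho(\xi,b)=\Big(\frac{\rho(g(b)\xi)}{g(b)},\,b\Big). \]
The first component equals $\int_0^1\rho'(sg(b)\xi)\,\xi\,ds$. Hence $\tilde\rho$ is holomorphic, is regular if $\rho$ is, and depends continuously on $\rho$. Since $W$ is contractible and Oka, we may take $\rho$ to be a holomorphic retraction onto $W$. Then $\tilde\rho$ is a retraction onto $Y$. The maps $(\xi,b)\mapsto\tilde\rho(s\xi,b)$, $s\in[0,1]$, deform $Y$ onto the section $\xi=0$.

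(b) By Forstneri\v c's theorem, quoted in the proof of Theorem \ref{t:chain}, $\rho$ is a locally uniform limit of regular maps $\rho_\nu:\C^N\to W$. As $\rho$ is a submersion at $0$, for large $\nu$ there are points $\xi_\nu\to0$ with $\rho_\nu(\xi_\nu)=0$. Precomposing with translations, we may assume that $\rho_\nu(0)=0$. The regular maps $\tilde\rho_\nu:\C^N\times B\to Y$ then converge to the retraction $\tilde\rho$.

Suppose that $B$ satisfies aAP. By the Oka--Weil theorem, so does $\C^N\times B$. Given a continuous map $X\to Y$ that is holomorphic near $K$, approximate it on $K$ by a regular map into $\C^N\times B$ and compose with $\tilde\rho_\nu$ for large $\nu$. This shows that $Y$ satisfies aAP. The converse holds because $B$ is a regular retract of $Y$.

(c) A fibre over a point of $\{g\neq0\}$ is mapped isomorphically onto $W$ by $\omega$. So $W$ is a regular retract of $Y$, and $Y$ fails aIP by Theorem \ref{t:W}.

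(d) Let $h$ be one of the $h_j$, let $L=\C(Y)$, and consider
\[ \Theta=\omega^*\theta\cup\big(h(h-1)\big)\in H^5(L). \]
The field $L$ is purely transcendental over $\C(B)$, with $x,d,t,\pi$ among its free generators. The iterated residue of $\Theta$ at these four is the class of $h(h-1)$, which is not a square in $\C(B)$. So $\Theta\neq0$.

The class $\omega^*\theta$ is unramified on $Y$. The residue of $\Theta$ along a prime divisor $D$ is therefore the order of $h(h-1)$ along $D$ times the restriction of $\omega^*\theta$ to the smooth locus of $D$. If the order is nonzero, then $g$ vanishes on $D$, so $\omega$ is constant on $D$ and the restriction is zero. Hence $\Theta\in H^5_\nr(Y)$.

Let $\gamma:U\times\C\to Y$ be a local spray. The class $\gamma^*\Theta$ comes from $U$, and restricting to $s=0$ shows that it equals $\Theta$. As $\gamma$ is dominant, we get
\[ \Theta=\gamma^*\omega^*\theta\cup\big(\hat h(\hat h-1)\big)\quad\text{in }H^5(L(s)),\qquad \hat h=h\circ\gamma\in L[s]. \]
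Suppose that $\hat h$ has positive degree. Then $\hat h(\hat h-1)=\hat h^2(1-1/\hat h)$ is a square in $L((1/s))$, so $\Theta$ vanishes over that field. But $H^5(L)\to H^5(L((1/s)))$ is injective, specialisation being a left inverse. This contradicts $\Theta\neq0$. So every $h_j\circ\gamma$ is independent of $s$, which proves (d).
\end{proof}

Finally, we justify Remark \ref{r:further}(b). Define $Y_A$ as above with $B=\C$ and $g(\zeta)=\prod_{\alpha\in A}(\zeta-\alpha)$. The proof applies with $h=(\zeta-\alpha)/(\alpha'-\alpha)$ for distinct $\alpha,\alpha'\in A$. Applied over $B\times\C^m$, it also shows that $\zeta$ is constant along all local sprays on $Y_A\times\C^m$. Conversely, the fibres over $\C\setminus A$ form a trivial family of aOka manifolds, so a regular function that is constant along all local sprays is constant on these fibres. Restricting it to a section, we see that it is a polynomial in $\zeta$. Thus the subalgebra $\C[\zeta]$ is intrinsic to $Y_A\times\C^m$, and $\zeta$ is determined up to an affine transformation. By Theorem \ref{t:W}, $W\times\C^m$ is not an affine space. So $A$ is the set of values of $\zeta$ whose fibre is an affine space.

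\begin{thebibliography}{99}

\bibitem{ADGWX} S. An, Y.-H. Du, B. Guo, P.-C. Wang, and S.-Y. Xie. \textit{A local approximation characterization of Oka manifolds.} Preprint, 2026, arXiv:2610.10475.

\bibitem{ADO} A. Asok, A. Dubouloz, and P. A. {\O}stv{\ae}r. \textit{Geometric models for algebraic suspensions.} Int. Math. Res. Not. IMRN (2023).

\bibitem{BO} S. Bloch and A. Ogus. \textit{Gersten's conjecture and the homology of schemes.} Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974) 181--201.

\bibitem{CR} U. Choudhury and B. Roy. \textit{$\mathbb A^1$-connected components and characterisation of $\mathbb A^2$.} J. Reine Angew. Math. \textbf{807} (2024).

\bibitem{CT} J.-L. Colliot-Th\'el\`ene. \textit{Birational invariants, purity and the Gersten conjecture.} Proc. Sympos. Pure Math. \textbf{58}, Part 1, Amer. Math. Soc., 1995, 1--64.

\bibitem{CTO} J.-L. Colliot-Th\'el\`ene and M. Ojanguren. \textit{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford.} Invent. Math. \textbf{97} (1989) 141--158.

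\bibitem{Du} Y.-H. Du. \textit{Some examples and counterexamples in Oka theory.} Preprint, 2026, arXiv:2608.24653.

\bibitem{F06} F. Forstneri\v c. \textit{Holomorphic flexibility properties of complex manifolds.} Amer. J. Math. \textbf{128} (2006) 239--270.

\bibitem{F17} F. Forstneri\v c. \textit{Stein manifolds and holomorphic mappings.} Second edition. Springer, 2017.

\bibitem{Gromov} M. Gromov. \textit{Oka's principle for holomorphic sections of elliptic bundles.} J. Amer. Math. Soc. \textbf{2} (1989) 851--897.

\bibitem{KKT} S. Kaliman, F. Kutzschebauch, and T. T. Truong. \textit{On subelliptic manifolds.} Israel J. Math. \textbf{228} (2018) 229--247.

\bibitem{KZ99} S. Kaliman and M. Zaidenberg. \textit{Affine modifications and affine hypersurfaces with a very transitive automorphism group.} Transform. Groups \textbf{4} (1999) 53--95.

\bibitem{KZ24} S. Kaliman and M. Zaidenberg. \textit{Gromov ellipticity and subellipticity.} Forum Math. \textbf{36} (2024) 373--376.

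\bibitem{Kusakabe} Y. Kusakabe. \textit{Elliptic characterization and localization of Oka manifolds.} Indiana Univ. Math. J. \textbf{70} (2021) 1039--1054.

\bibitem{LT} F. L\'arusson and T. T. Truong. \textit{Approximation and interpolation of regular maps from affine varieties to algebraic manifolds.} Math. Scand. \textbf{125} (2019) 199--209.

\bibitem{Milnor} J. Milnor. \textit{Algebraic $K$-theory and quadratic forms.} Invent. Math. \textbf{9} (1970) 318--344.

\bibitem{Ramanujam} C. P. Ramanujam. \textit{A topological characterisation of the affine plane as an algebraic variety.} Ann. of Math. (2) \textbf{94} (1971) 69--88.

\bibitem{Rost} M. Rost. \textit{Chow groups with coefficients.} Doc. Math. \textbf{1} (1996) 319--393.

\bibitem{Zaidenberg} M. Zaidenberg. \textit{Exotic algebraic structures on affine spaces.} St. Petersburg Math. J. \textbf{11} (2000) 703--760.

\end{thebibliography}

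\end{document}
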